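\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A $d$-Degree Frankl--Wilson Theorem for Cross-$t$-Intersecting Families in Finite Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ and $\cG$ be cross-$t$-intersecting families of $k$-subspaces of $\mathbb F_q^n$, and let $\delta_d$ denote the minimum degree of a $d$-subspace, where $1\le d\le k-t$. We prove that the sharp bound
\[
\delta_d(\cF)\delta_d(\cG)\le
\max\left\{\gbinom{n-d-t}{k-d-t},\gbinom{2k-2d-t}{k-d-t}\right\}^2
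\]
holds in the whole nontrivial range $n>2k-t$ once $q$ exceeds an absolute constant. For every $q$, it holds for all $n\ge 2k$ and for all but an absolutely bounded number of the values $2k-t<n<2k$. We also describe the extremal pairs. The extremal construction changes at $n=2k-d$. The case $t=1$ of the inequality is a recent theorem of Jia, Xiang and Xiao.

\medskip\noindent
\textbf{Keywords}: Erd\H{o}s--Ko--Rado theorem, cross-$t$-intersecting families, minimum degree, Grassmann scheme, stability.\\[4pt]
{\sl MSC:} 05D05
\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, an $n$-set with $n\ge2k$ has at most $\binom{n-1}{k-1}$ pairwise intersecting $k$-subsets. Huang and Zhao~\cite{HZhao} showed that for $n>2k$ some element lies in at most $\binom{n-2}{k-2}$ members of such a family, and they gave a product version for two families. Kupavskii~\cite{Kup} and Huang and Zhang~\cite{HZhang} obtained corresponding bounds for the degrees of $d$-sets.

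We study these questions for subspaces. Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$, and write $\gbinom Vk$ for the set of its $k$-subspaces. Put
\[
[x]=\frac{q^x-1}{q-1},\qquad [x]_u=[x][x-1]\cdots[x-u+1],\qquad \gbinom xu=\frac{[x]_u}{[u]_u},
\]
with $\gbinom xu=0$ for $u<0$. Two families $\cF,\cG\subseteq\gbinom Vk$ are \emph{cross-$t$-intersecting} if $\dim(F\cap G)\ge t$ whenever $F\in\cF$ and $G\in\cG$. If this holds with $\cG=\cF$, then $\cF$ is \emph{$t$-intersecting}. The standard examples are the Frankl families
\[
\cE_i(Z)=\left\{F\in\gbinom Vk:\dim(F\cap Z)\ge t+i\right\},\qquad \dim Z=t+2i.
\]
We call $\cE_0(Z)$ a \emph{$t$-star}. Following work of Hsieh~\cite{Hsieh}, Frankl and Wilson determined the maximum size of a $t$-intersecting family, and Tanaka completed the description of equality.

\begin{theorem}[\cite{FW,Tanaka}]\label{thm:FW}
Let $1\le t\le k$ and $n\ge 2k$. A $t$-intersecting family in $\gbinom Vk$ has at most $\gbinom{n-t}{k-t}$ members. Equality holds only for the $t$-stars and, when $n=2k$, for the families $\gbinom Yk$ with $\dim Y=2k-t$.
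\end{theorem}

Tokushige~\cite{Tok} extended this bound to the product of the sizes of two cross-$t$-intersecting families. To state the degree versions, define
\[
d_S(\cF)=|\{F\in\cF:S\le F\}|,\qquad \delta_d(\cF)=\min_{S\in\gbinom Vd}d_S(\cF).
\]
In particular, $\delta_0(\cF)=|\cF|$. For a single $1$-intersecting family, the sharp bound on $\delta_d$ is due to Frankl and Tokushige~\cite{FT} when $d=1$, and to Shan and Zhou~\cite{SZ} when $d\ge2$ and $n\ge 2k+1$. Shan and Zhou asked for the extremal families and for a version with two families. Jia, Xiang and Xiao answered the second question.

\begin{theorem}[\cite{JXX}]\label{thm:JXX}
If $1\le d<k$ and $n\ge2k$, then cross-$1$-intersecting families $\cF,\cG\subseteq\gbinom Vk$ satisfy $\delta_d(\cF)\delta_d(\cG)\le\gbinom{n-d-1}{k-d-1}^2$.
\end{theorem}

Our first result extends Theorem~\ref{thm:JXX} to every $t$ and to degrees of two different orders, with no loss in the range of $n$. It also settles the case of equality, which answers the first question of Shan and Zhou.

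\begin{theorem}\label{thm:main}
Let $1\le t<k$, $n\ge 2k$ and $0\le d,e\le k-t$ with $d+e\ge1$. If $\cF,\cG\subseteq\gbinom Vk$ are cross-$t$-intersecting, then
\[
\delta_d(\cF)\delta_e(\cG)\le\gbinom{n-d-t}{k-d-t}\gbinom{n-e-t}{k-e-t}.
\]
Equality holds if and only if $\cF=\cG$ is a $t$-star.
\end{theorem}

If $n\le 2k-t$, then $\gbinom Vk$ is itself $t$-intersecting. For $t\ge2$ this leaves the range $2k-t<n<2k$. There the size problem reduces to Theorem~\ref{thm:FW} by duality. The degree problem does not, since the largest families $\gbinom Yk$ have minimum degree zero. Our second result treats this range.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ with the following property. Let $1\le d\le k-t$ and $2k-t<n<2k$, and assume that $d=k-t$ or $q^{n-2k+t}\ge C$. If $\cF,\cG\subseteq\gbinom Vk$ are cross-$t$-intersecting, then
\[
\delta_d(\cF)\delta_d(\cG)\le
\begin{cases}
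\gbinom{n-d-t}{k-d-t}^2,& n\ge 2k-d,\\[6pt]
\gbinom{2k-2d-t}{k-d-t}^2,& n\le 2k-d.
\end{cases}
\]
If equality holds, then either $\cF=\cG$ is a $t$-star, or $n\le 2k-d$ and $\cF\cup\cG\subseteq\cE_{k-d-t}(Z)$ for some $Z$.
\end{theorem}

\begin{remark}\label{rem:sharp}
Both bounds are attained for every $q$. Put $r=k-d-t$. A $t$-star has minimum $d$-degree $\gbinom{n-d-t}{r}$. Now let $\dim Z=t+2r$ and $\dim S=d$, and choose a $(k+r)$-space $P\ge S+Z$. All $k$-spaces between $S$ and $P$ belong to $\cE_r(Z)$. When $S\cap Z=0$, no other member contains $S$. Hence $\delta_d(\cE_r(Z))=\gbinom{2k-2d-t}{r}$. In particular, when $d<k-t$, the $t$-stars are not extremal for any $n<2k-d$.

For $q\ge C$, Theorems~\ref{thm:main} and~\ref{thm:small} determine the maximum of $\delta_d(\cF)\delta_d(\cG)$ for all $n,k,t$ and $1\le d\le k-t$. For smaller $q$, they leave open only the cases with $d<k-t$ and $2k-t<n<\min\{2k,\,2k-t+\log_qC\}$. We expect the same answer there, but do not prove it. We have not tried to compute $C$.

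The closest earlier result that we know for $n<2k$ is the maximum diversity theorem of Ihringer and Kupavskii~\cite{IK}. By duality and averaging, it gives the above bound for $\cF=\cG$, $d=1$ and $n=2k-t+1$, under their conditions on the parameters.
\end{remark}

\noindent\textbf{Proof Overview and Paper Organization.}
The proofs in \cite{HZhang,SZ,JXX} estimate a weighted count of pairs of disjoint $d$-sets or $d$-spaces from both sides. We keep this plan but count only the degrees $d_S(\cF)$ of those $S$ that are disjoint from a member of $\cG$. In a $t$-star, all these degrees equal the minimum. For the upper bound, Section~\ref{sec:prelim} uses the eigenvalue computation of Frankl and Wilson~\cite{FW} to construct a basis of the Bose--Mesner algebra whose elements all have norm one. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Section~\ref{sec:small} applies the same basis to the members through a fixed $d$-space. If the minimum degrees are large, then a typical member has many neighbours in the Grassmann graph. The intersection condition allows this in only two ways, which lead to the two extremal constructions.

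\section{Preliminaries}\label{sec:prelim}

Two subspaces are \emph{disjoint} if their intersection is $0$. We use the following standard facts; see \cite[Chapter~9]{GM} for background. For $0\le u\le n$,
\begin{equation}\label{eq:gauss}
q^{u(n-u)}\le\gbinom nu<4q^{u(n-u)}.
\end{equation}
Exactly $q^{uw}\gbinom{n-w}{u}$ of the $u$-subspaces of $V$ are disjoint from a given $w$-subspace $W$. By a union bound over the $1$-subspaces of $W$, a uniformly random $u$-subspace $B$ satisfies
\begin{equation}\label{eq:meet}
\PP(B\cap W\ne0)\le \frac{[u][w]}{[n]}\le 2q^{u+w-n-1}.
\end{equation}

In the rest of this section, $1\le\kappa\le\mu$ and $v=\kappa+\mu$. We work with the $\kappa$-subspaces of $\mathbb F_q^v$ and the distance $\partial(F,G)=\dim F-\dim(F\cap G)$. Let $\mathfrak A$ be the algebra of real matrices $B$ whose $(F,G)$-entry depends only on $\rho=\partial(F,G)$, and denote this entry by $B(\rho)$. We write $J$ for the all-ones matrix and $\chi_\cL$ for the characteristic vector of a family $\cL$.

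For $0\le d\le\kappa$, let $\Psi_d\in\mathfrak A$ have as its $(F,G)$-entry the number of $d$-subspaces of $F$ that are disjoint from $G$. Since $\Psi_d(\rho)\ne0$ exactly when $\rho\ge d$, these matrices form a basis of $\mathfrak A$.

\begin{lemma}[\cite{FW}; see also {\cite[Section~3]{ST}}]\label{lem:spectrum}
There is an orthogonal decomposition $\mathbb R^{\gbinom v\kappa}=U_0\oplus\cdots\oplus U_\kappa$, with $U_0$ the constant vectors, such that $\Psi_d$ acts on $U_j$ as the scalar
\[
\psi_{d,j}=(-1)^jq^{\binom j2+d(\kappa-j)}\gbinom{\kappa-j}{d-j}\gbinom{v-d-j}{\kappa-j}.
\]
\end{lemma}

Put $M_h=\gbinom{\mu+h}{h}$ and $D_h=M_h-M_{h-1}$. For $h\ge1$, the ratio $M_h/M_{h-1}=[\mu+h]/[h]$ exceeds $q^\mu$ and decreases with $h$. In particular, $(M_h)$ is log-concave and $D_h\ge M_h/2$.

For $0\le h\le\kappa$, there are $M_h$ spaces in a $(\kappa-h)$-star. The restriction of $B\in\mathfrak A$ to such a star has constant row sum
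\[
\Lambda_h(B)=\sum_{\rho=0}^h\gbinom h\rho N_\rho B(\rho),\qquad\text{where } N_\rho=q^{\rho^2}\gbinom\mu\rho.
\]
By $q$-binomial inversion,
\begin{equation}\label{eq:inv}
N_\rho B(\rho)=\sum_{i=0}^{\rho}(-1)^{\rho-i}q^{\binom{\rho-i}2}\gbinom\rho i\Lambda_i(B).
\end{equation}
We may therefore define $K_h\in\mathfrak A$ by requiring that $\Lambda_i(K_h)=0$ for $i<h$ and $\Lambda_i(K_h)=1$ for $i\ge h$. With $\Lambda_{-1}=0$, we have
\begin{equation}\label{eq:expand}
K_h(\rho)=0\ \text{ for }\rho<h,\qquad
B=\sum_{h=0}^\kappa\bigl(\Lambda_h(B)-\Lambda_{h-1}(B)\bigr)K_h\ \text{ for }B\in\mathfrak A.
\end{equation}
A member of a $(\kappa-h)$-star is disjoint from $q^{\kappa d}\gbinom\mu d$ spaces of dimension $d$, and each of these lies in $M_{h-d}$ members of the star. Thus
\begin{equation}\label{eq:Psi}
\Lambda_h(\Psi_d)=q^{\kappa d}\gbinom\mu dM_{h-d},\qquad
\Psi_d=q^{\kappa d}\gbinom\mu d\sum_{h=d}^\kappa D_{h-d}K_h .
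\end{equation}

\begin{lemma}\label{lem:K}
The matrix $K_h$ is the identity on $U_0\oplus\cdots\oplus U_{\kappa-h}$. Its eigenvalues on the remaining spaces $U_j$ lie in the interval $(-1,2/3)$.
\end{lemma}

\begin{proof}
We first show that every $B\in\mathfrak A$ acts on $U_j$ as the scalar
\begin{equation}\label{eq:eig}
\sum_{u=0}^jc_{j,u}\Lambda_{\kappa-u}(B),\qquad
c_{j,u}=(-1)^{j-u}q^{\binom j2+\binom u2-\kappa j}\,\frac{[\kappa]_j}{[\mu]_j}\gbinom ju\frac{[v-j+1]_u}{[\kappa]_u}.
\end{equation}
It suffices to check this for $B=\Psi_d$. By \eqref{eq:Psi} and Lemma~\ref{lem:spectrum},
\[
\frac{\Lambda_{\kappa-u}(\Psi_d)}{\psi_{d,0}}=\frac{[\kappa-d]_u}{[v-d]_u},\qquad
\frac{\psi_{d,j}}{\psi_{d,0}}=(-1)^jq^{\binom j2-dj}\frac{[d]_j}{[v-d]_j}.
\]
So the required identity is
\[
\sum_{u=0}^j(-1)^uq^{\binom u2}\gbinom ju\frac{[v-j+1]_u[\kappa-d]_u}{[\kappa]_u[v-d]_u}
=q^{(\kappa-d)j}\frac{[d]_j[\mu]_j}{[\kappa]_j[v-d]_j}.
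\]
This is the $q$-Pfaff--Saalsch\"utz formula \cite[(1.7.2)]{GR},
\[
\sum_{u=0}^j\frac{(q^{-j})_u(\alpha)_u(\beta)_u}{(q)_u(\gamma)_u(\alpha\beta q^{1-j}/\gamma)_u}\,q^u
=\frac{(\gamma/\alpha)_j(\gamma/\beta)_j}{(\gamma)_j(\gamma/(\alpha\beta))_j},
\qquad (x)_u=\prod_{i=0}^{u-1}(1-xq^i),
\]
with $\alpha=q^{j-v-1}$, $\beta=q^{d-\kappa}$ and $\gamma=q^{-\kappa}$.

Taking $B=I$ in \eqref{eq:eig} gives $\sum_uc_{j,u}=1$. The eigenvalue of $K_h$ on $U_j$ is the sum of the $c_{j,u}$ with $u\le\min\{j,\kappa-h\}$. This proves the first assertion.

Next,
\[
c_{j,j}=\prod_{i=\mu-j+1}^{\mu}\frac{1-q^{-i-(\kappa-j+1)}}{1-q^{-i}}\in[1,2).
\]
Indeed, for $j=\kappa$ the product telescopes to $(1-q^{-\mu-1})/(1-q^{\kappa-\mu-1})<2$. For $j<\kappa$ all indices satisfy $i\ge2$, so the product of the denominators exceeds $1-\sum_{i\ge2}2^{-i}=1/2$. Moreover, for $1\le u\le j$,
\[
\frac{|c_{j,u}|}{|c_{j,u-1}|}=\frac{q^{u-1}}{[u]}\cdot\frac{[v-j-u+2]}{[\kappa-u+1]}\cdot[j-u+1]
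>\frac{q-1}{q}\cdot q\cdot[j-u+1]\ge[j-u+1].
\]
Thus the $c_{j,u}$ alternate in sign and increase in absolute value with $u$, and $|c_{j,j-2}|<c_{j,j}/[2]<2/3$ when $j\ge 2$. If $j=\kappa-h+1$, the eigenvalue is $1-c_{j,j}\in(-1,0]$. If $j\ge\kappa-h+2$, its absolute value is at most $|c_{j,\kappa-h}|<2/3$.
\end{proof}

The next two lemmas are needed only for Theorem~\ref{thm:small}. Put $J_h=\sum_{i\le h}D_iK_i$, so that $J_\kappa=J$. Up to a scalar, $J-J_h$ is the matrix that Frankl and Wilson~\cite{FW} used for $(\kappa-h)$-intersecting families.

\begin{lemma}\label{lem:entries}
All entries of $J-J_h$ lie between $0$ and $4$.
\end{lemma}

\begin{proof}
We have $\Lambda_i(J-J_h)=\max\{M_i-M_h,0\}$. By \eqref{eq:inv},
\[
N_\rho\,(J-J_h)(\rho)=\sum_{h<i\le\rho}(-1)^{\rho-i}z_i,\qquad z_i=q^{\binom{\rho-i}2}\gbinom\rho i(M_i-M_h).
\]
For $h+1<i\le\rho$,
\[
\frac{z_{i-1}}{z_i}\le\frac{q^{\rho-i}[i]}{[\rho-i+1]}\cdot\frac{M_{i-1}}{M_i}\le\frac{[i]^2}{[\mu+i]}\le1.
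\]
Hence the alternating sum lies between $0$ and $M_\rho$. Finally, $M_\rho<4q^{\mu\rho}\le4N_\rho$ by \eqref{eq:gauss}.
\end{proof}

For a nonempty family $\cL$ of $\kappa$-spaces, let $\theta(\cL)$ be the average of $q^{-\partial}$ over $\cL\times\cL$, minus its average over all ordered pairs of $\kappa$-spaces. Let $\Pi_h$ be the orthogonal projection onto $\bigoplus_{j>\kappa-h}U_j$, and put $\eta_h(\cL)=\|\Pi_h\chi_\cL\|^2/|\cL|$. Let $A\in\mathfrak A$ be the adjacency matrix of the relation $\partial=1$.

\begin{lemma}\label{lem:link}
Assume that $q^{\mu-1}\ge6$. Let $0\le h\le\kappa$, $\lambda=|\cL|/M_h$ and $\eta=\eta_h(\cL)$. Then
\begin{equation}\label{eq:theta}
q^h\theta(\cL)\le1+\frac{2qM_{h-1}}{|\cL|}-\frac14\max\left\{0,\,1-\frac{1-\eta/6}{\lambda}\right\}.
\end{equation}
Moreover, if $\cL'\subseteq\cL$ and $|\cL'|=(1-\varepsilon)|\cL|$, then
\begin{equation}\label{eq:edges}
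\chi_{\cL'}^\top A\chi_{\cL'}\ge q[\mu][h]\,|\cL|\left(1-5\varepsilon-4\eta-16\lambda q^{1-\mu}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $p_i=\chi_\cL^\top J_i\chi_\cL/|\cL|^2$. Then $p_\kappa=1$, and Lemmas~\ref{lem:K} and~\ref{lem:entries} give
\begin{equation}\label{eq:p}
p_i\le\min\left\{1,\frac{M_i}{|\cL|}\right\},\qquad
p_h\le\frac{M_{h-1}+D_h(1-\eta/3)}{|\cL|}\le\frac{1-\eta/6}{\lambda}.
\end{equation}
Define $Q\in\mathfrak A$ by $Q(\rho)=q^{-\rho}$. Identify a $(\kappa-i)$-star with the set of $i$-subspaces of $\mathbb F_q^{\mu+i}$, and fix a member $G$. Counting vectors gives $q^i\Lambda_i(Q)=\sum_F|F\cap G|=M_i+(q^i-1)M_{i-1}$. Since $D_i=q^i\gbinom{\mu+i-1}{i}$, it follows from \eqref{eq:expand} that
\[
Q=\sum_{i=0}^\kappa\sigma_iD_iK_i,\qquad \sigma_i=q^{-i}+\tau_i,\qquad
\tau_i=q^{-\mu}\frac{(1-q^{1-i})(1-q^{-i})}{1-q^{1-i-\mu}}.
\]
The average entry of $Q$ is
\[
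\bar\sigma=\frac{\Lambda_\kappa(Q)}{M_\kappa}=q^{-\kappa}+q^{-\mu}\frac{(1-q^{-\kappa})^2}{1-q^{-\kappa-\mu}}.
\]
The function $(1-z)/(1-zq^{-\mu})$ decreases on $[0,1]$, so $0=\tau_0\le\tau_1\le\cdots\le\tau_\kappa\le\bar\sigma$. Also $1-(q+1)q^{-i}\le q^\mu\tau_i\le1$, and $(q+1)q^{-\mu}\le1/4$. Consequently,
\[
\sigma_h-\bar\sigma\le q^{-h},\qquad \tfrac14q^{-i}\le\sigma_i-\sigma_{i+1}\le q^{-i}\quad(0\le i<\kappa).
\]
Summation by parts and \eqref{eq:p} now give
\begin{align*}
\theta(\cL)&=\sigma_h-\bar\sigma+\sum_{i<h}(\sigma_i-\sigma_{i+1})p_i-\sum_{h\le i<\kappa}(\sigma_i-\sigma_{i+1})(1-p_i)\\
&\le q^{-h}+\frac1{|\cL|}\sum_{i<h}q^{-i}M_i-\tfrac14q^{-h}(1-p_h).
\end{align*}
Since $\sum_{i<h}q^{-i}M_i\le2q^{1-h}M_{h-1}$, this proves \eqref{eq:theta}.

For \eqref{eq:edges} we may assume that $h\ge1$. Write $\chi'=\chi_{\cL'}$. From $\Lambda_i(A)=q[\mu][i]$ we get $A=[\mu]\sum_{i\ge1}q^iK_i$. We have $\|\Pi_h\chi'\|^2\le2(\eta+\varepsilon)|\cL|$, so for $i\le h$ Lemma~\ref{lem:K} gives
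\[
\chi'^\top K_i\chi'\ge\|\chi'\|^2-2\|\Pi_h\chi'\|^2\ge(1-5\varepsilon-4\eta)|\cL|.
\]
For $i>h$, the entries of $D_iK_i=J_i-J_{i-1}$ have absolute value at most $4$ by Lemma~\ref{lem:entries}. As $D_i\ge q^{\mu(i-h)}M_h/2$, we obtain
\[
\sum_{i>h}q^i|\chi'^\top K_i\chi'|\le8\lambda|\cL|\sum_{i>h}q^{i-\mu(i-h)}\le16\lambda q^{h+1-\mu}|\cL|.
\]
Since $\sum_{i=1}^hq^i=q[h]\ge q^h$, inequality \eqref{eq:edges} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that both families are nonempty. Apply Section~\ref{sec:prelim} with $\kappa=k$ and $\mu=n-k$. Put $a=k-t$ and
\[
\Omega=\chi_\cF^\top\Psi_d\chi_\cG=\sum_{G\in\cG}\ \sum_{\substack{S\in\gbinom Vd\\ S\cap G=0}}d_S(\cF).
\]

\subsection{Two bounds on $\Omega$}

Each inner sum has $q^{kd}\gbinom{n-k}d$ terms, so
\[
\Omega\ge q^{kd}\gbinom{n-k}d|\cG|\,\delta_d(\cF).
\]
All distances between $\cF$ and $\cG$ are at most $a$. By \eqref{eq:expand}, $\chi_\cF^\top K_h\chi_\cG=0$ for $h>a$. Substituting \eqref{eq:Psi} and applying Lemma~\ref{lem:K}, we find that
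\begin{equation}\label{eq:key}
|\cG|\,\delta_d(\cF)\le\sum_{h=d}^aD_{h-d}\,\chi_\cF^\top K_h\chi_\cG\le M_{a-d}\sqrt{|\cF||\cG|}.
\end{equation}

\subsection{Finishing the proof}

By symmetry, $|\cF|\,\delta_e(\cG)\le M_{a-e}\sqrt{|\cF||\cG|}$. Multiplying this by \eqref{eq:key} gives $\delta_d(\cF)\delta_e(\cG)\le M_{a-d}M_{a-e}$, which is the stated bound. It is attained when $\cF=\cG$ is a $t$-star.

Conversely, suppose that equality holds. Then \eqref{eq:key} is an equality, so $\chi_\cF^\top K_a\chi_\cG=\|\chi_\cF\|\|\chi_\cG\|$. By Lemma~\ref{lem:K}, the vector $\chi_\cG$ lies in $U_0\oplus\cdots\oplus U_t$ and is parallel to $\chi_\cF$. Thus $\cF=\cG$, and $K_h\chi_\cF=\chi_\cF$ for all $h\le a$. It follows that
\[
|\cF|^2=\chi_\cF^\top J\chi_\cF=\sum_{h=0}^aD_h\,\chi_\cF^\top K_h\chi_\cF=\gbinom{n-t}{k-t}|\cF|.
\]
So $\cF$ is one of the extremal families in Theorem~\ref{thm:FW}. It is not of the form $\gbinom Yk$, because for such a family $d+e\ge1$ makes the product of the minimum degrees zero. Hence $\cF$ is a $t$-star. \qed

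\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Throughout this section,
\[
a=k-t,\qquad r=a-d,\qquad s=n-2k+t\ge1,\qquad m=n-k=a+s.
\]
The intersection condition says that $\dim(F+G)\le k+a$ for $F\in\cF$ and $G\in\cG$. The inequality $n<2k$ is equivalent to $t>s$.

\subsection{The case $d=k-t$}

Here both bounds in Theorem~\ref{thm:small} equal $1$, so the following lemma suffices.

\begin{lemma}\label{lem:core}
Let $t\ge1$, $d=k-t\ge1$ and $n>2k-t$. If $\cF,\cG\subseteq\gbinom Vk$ are cross-$t$-intersecting and $\delta_d(\cF)\delta_d(\cG)\ge1$, then $\cF=\cG$ is a $t$-star.
\end{lemma}

\begin{proof}
We use induction on $t$. For $n\ge2k$, which includes the case $t=1$, the lemma is the equality case of Theorem~\ref{thm:main}. So let $t\ge2$. If $F\in\cF$, $G\in\cG$, and $S\le F$ is a $d$-space disjoint from $G$, then $\dim(F+G)\le k+d$ forces
\begin{equation}\label{eq:span}
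F\le S+G.
\end{equation}
The same holds with the two families interchanged.

Suppose that every hyperplane $H$ contains a member $G_H$ of $\cG$. Count the pairs $(S,H)$ with $S\in\gbinom Hd$ and $S\cap G_H=0$. Given $S$, fix $F\in\cF$ containing $S$. By \eqref{eq:span}, every $H$ paired with $S$ contains $F$, so there are at most $[m]$ of them. Therefore
\[
\gbinom nd\ge\frac{[n]}{[m]}\,q^{kd}\gbinom{m-1}d>q^{k}q^{d(n-d-1)}=q^tq^{d(n-d)},
\]
contrary to \eqref{eq:gauss}.

Thus some hyperplane $H$ contains no member of $\cG$. It contains no $F\in\cF$ either: otherwise we could choose $S\in\gbinom Hd$ disjoint from $F$, and a member of $\cG$ through $S$ would lie in $S+F\le H$. The families $\{F\cap H:F\in\cF\}$ and $\{G\cap H:G\in\cG\}$ therefore satisfy the hypotheses with $(n-1,k-1,t-1)$ in place of $(n,k,t)$. By induction, all members of $\cF\cup\cG$ contain a common $(t-1)$-space $Z'$. Their images in $V/Z'$ are cross-$1$-intersecting families of $(d+1)$-spaces with positive minimum $d$-degree. As $\dim V/Z'\ge2d+2$, Theorem~\ref{thm:main} shows that these are one and the same $1$-star.
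\end{proof}

\subsection{A spectral estimate for the links}

From now on $r\ge1$ and $t>s$. Put
\[
\kappa=\min\{k-d,m\},\qquad \mu=\max\{k-d,m\}\ge s+2.
\]
For a $d$-space $S$, we identify the $k$-spaces through $S$ with the $\kappa$-subspaces of $\mathbb F_q^{\kappa+\mu}$, by passing to $V/S$ and, if necessary, to annihilators. This preserves $\partial$. We use the notation of Section~\ref{sec:prelim} with these parameters. The bound in Theorem~\ref{thm:small} is then $M_r^2$. Our goal is the following statement.

\begin{lemma}\label{lem:structure}
There is an absolute constant $C$ such that, if $q^s\ge C$ and $\delta_d(\cF)\delta_d(\cG)\ge M_r^2$, then $\cF\cup\cG\subseteq\cE_i(Z)$ for some $i\in\{0,r\}$ and some $(t+2i)$-space $Z$.
\end{lemma}

Suppose that no such constant exists. Then there is a sequence of counterexamples with $q^s\to\infty$, along which all of $q,n,k,t,d$ may vary. The notation $o(1)$ refers to this sequence, and \emph{whp} means with probability $1-o(1)$. We pass to subsequences and discard initial terms when convenient.

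Put $\delta^{(1)}=\delta_d(\cF)$ and $\delta^{(2)}=\delta_d(\cG)$. For each $S\in\gbinom Vd$ choose \emph{links} $\cL^1_S\subseteq\cF$ and $\cL^2_S\subseteq\cG$, consisting of exactly $\delta^{(1)}$ and $\delta^{(2)}$ members through $S$, respectively. Let $(S,F)$ and $(T,G)$ be independent random pairs, where $S$ and $T$ are uniform in $\gbinom Vd$, $F$ is uniform in $\cL^1_S$, and $G$ is uniform in $\cL^2_T$.

For $\ell=1,2$, let $h_\ell$ be the least $h\ge0$ with $M_h\ge q^{-\mu/2}\delta^{(\ell)}$. Then $h_\ell\le\kappa$, since $\delta^{(\ell)}\le M_\kappa$. Define
\[
\lambda_\ell=\delta^{(\ell)}/M_{h_\ell},\qquad \theta_\ell=\EE\,\theta(\cL^\ell_S),\qquad \eta_\ell=\EE\,\eta_{h_\ell}(\cL^\ell_S).
\]

\begin{lemma}\label{lem:tight}
We have $h_1+h_2=2r$, $\lambda_\ell=1+o(1)$ and $\eta_\ell=o(1)$. Moreover, $\partial(F,G)=a$ whp.
\end{lemma}

\begin{proof}
Define a function $x_S$ on the hyperplanes $H$ of $V$ by
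\[
x_S(H)=\PP(F\le H\mid S)-\frac{[m]}{[n-d]}\quad\text{if }S\le H,
\]
and $x_S(H)=0$ otherwise. Two $k$-spaces at distance $\rho$ lie in exactly $[m-\rho]$ common hyperplanes. Thus $\|x_S\|^2$ is the average of $[m-\partial]$ over $\cL^1_S\times\cL^1_S$, minus $[m]^2/[n-d]$. If the link consisted of all $k$-spaces through $S$, then $x_S$ would vanish. Hence
\[
(q-1)\|x_S\|^2=q^m\theta(\cL^1_S).
\]
Put $x=\EE\,x_S$, so that $x(H)=\PP(F\le H)-[m]/[n]$. Since $\PP(S\le H)\le q^{-d}$, the Cauchy--Schwarz inequality gives $x(H)^2\le q^{-d}\,\EE\,x_S(H)^2$. Therefore $(q-1)\|x\|^2\le q^{m-d}\theta_1$. Define $y$ in the same way from $(T,G)$. As $2m<n$,
\[
q^{m-d}\sqrt{\theta_1\theta_2}\ge(q-1)\,x^\top y=\EE\,q^{m-\partial(F,G)}-1-\frac{(q^m-1)^2}{q^n-1}\ge\EE\,q^{m-\partial(F,G)}-2 .
\]
After division by $q^s$, this becomes
\begin{equation}\label{eq:second}
q^r\sqrt{\theta_1\theta_2}\ge\EE\,q^{a-\partial(F,G)}-2q^{-s}\ge1-o(1).
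\end{equation}

By the choice of $h_\ell$, we have $2qM_{h_\ell-1}/\delta^{(\ell)}<2q^{1-\mu/2}\le2q^{-s/2}$. Averaging \eqref{eq:theta} over $S$ and using convexity, we get
\begin{equation}\label{eq:avg}
0\le q^{h_\ell}\theta_\ell\le1+o(1)-\frac14\max\left\{0,\,1-\frac{1-\eta_\ell/6}{\lambda_\ell}\right\}.
\end{equation}
Together with \eqref{eq:second}, this gives $h_1+h_2\le2r$. If $h_1+h_2<2r$, then log-concavity yields
\[
M_{h_1}M_{h_2}\le M_rM_{r-1}<q^{-\mu}M_r^2\le q^{-\mu}\delta^{(1)}\delta^{(2)},
\]
contrary to the choice of $h_1$ and $h_2$. So $h_1+h_2=2r$, and log-concavity gives $\lambda_1\lambda_2\ge1$.

Now \eqref{eq:second} and \eqref{eq:avg} force $q^{h_\ell}\theta_\ell=1+o(1)$ and $\EE\,q^{a-\partial(F,G)}=1+o(1)$. The second relation shows that $\partial(F,G)=a$ whp. The first shows that $(1-\eta_\ell/6)/\lambda_\ell\ge1-o(1)$ for $\ell=1,2$. Since $\lambda_1\lambda_2\ge1$, we conclude that $\lambda_\ell=1+o(1)$ and $\eta_\ell=o(1)$.
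\end{proof}

\subsection{A combinatorial bound on the number of neighbours}

A \emph{neighbour} of $(S,F)$ is a space $F'\in\cL^1_S$ with $\partial(F,F')=1$. Let $\deg F$ be the number of neighbours. The \emph{type} of $F'$ is the pair $(H,P)=(F\cap F',F+F')$. At most $q$ neighbours have any given type. Call $H$ \emph{heavy} if it occurs in more than $[a]$ types, and call $P$ \emph{heavy} if it occurs in more than $[r]$ types.

Let $F^-$ be the intersection of $F$ and all heavy $H$, and let $F^+$ be the sum of $F$ and all heavy $P$. Write
\[
\dim F^+=k+i_F,\qquad \dim F^-=k-j_F.
\]
Fix also a space $W_F$ with $F\le W_F\le F^+$ and $\dim W_F=k+\min\{i_F,r+1\}$. All these objects depend only on $(S,F)$, and $S\le F^-$. Make the same definitions for $(T,G)$.

We say that $(S,F)$ and $(T,G)$ form a \emph{good pair} if
\[
\partial(F,G)=a,\qquad T\cap W_F=0,\qquad S\cap W_G=0.
\]
By \eqref{eq:meet}, each of the last two conditions fails with probability at most $2q^{-s}$. By Lemma~\ref{lem:tight}, the random pair is therefore good whp.

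\begin{lemma}\label{lem:local}
For a good pair, we have $F\cap G\le F^-$, $F^+\le F+G$, $i_F+j_G\le r$ and
\[
\deg F\le q[\mu]\left([i_F]+[j_F]+2q^{-s}[r]\right).
\]
The same holds with $F$ and $G$ interchanged.
\end{lemma}

\begin{proof}
Put $X=F\cap G$ and $Y=F+G$, so that $\dim X=t$ and $\dim Y=k+a$. Let $F'$ be a neighbour of type $(H,P)$. If $P\not\le Y$, then $P\cap Y=F$, and so $F'\cap G\le H\cap X$. Since $\dim(F'\cap G)\ge t$, we conclude that
\begin{equation}\label{eq:either}
X\le H\quad\text{or}\quad P\le Y.
\end{equation}
Exactly $[r]$ hyperplanes of $F$ contain $X\oplus S$, and exactly $[a]$ spaces of dimension $k+1$ lie between $F$ and $Y$. A heavy $H$ therefore occurs with some $P\not\le Y$, and so contains $X$. Similarly, a heavy $P$ occurs with some $H\not\ge X$, and so lies in $Y$. This gives $X\le F^-$ and $F^+\le Y$.

At most $[j_F][m]$ types have $H$ heavy, and at most $[i_F][k-d]$ types have $P$ heavy. By \eqref{eq:either}, there are at most $2[r][a]$ other types. Since $[a]\le q^{-s}[\mu]$, the bound on $\deg F$ follows.

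Next, let $P$ be a heavy $(k+1)$-space for $(S,F)$, and let $H'$ be a heavy $(k-1)$-space for $(T,G)$. We claim that $P\cap G\le H'$. Choose a neighbour $F'$ of $(S,F)$ of type $(H,P)$ with $X\not\le H$, and a neighbour $G'$ of $(T,G)$ of type $(H',P')$ with $P'\not\le Y$. Then $F'\le Y$ and $G'\cap Y=H'$, so $F'\cap G'\le P\cap H'$. If $P\cap H'=X$, the intersection condition would give $F'\cap G'=X$, and hence $X\le H$, a contradiction. So $X<P\cap H'\le P\cap G$. As $\dim(P\cap G)=t+1$, the claim follows.

Intersection with $G$ is a lattice isomorphism from the spaces between $F$ and $Y$ to the spaces between $X$ and $G$. Thus $F^+\cap G$ has dimension $t+i_F$, and it lies in $G^-$ by the claim. Since $W_F\oplus T\le Y$, we have $\dim W_F\le k+r$, and so $W_F=F^+$. Hence $(F^+\cap G)\oplus T\le G^-$. Comparing dimensions gives $t+i_F+d\le k-j_G$, that is, $i_F+j_G\le r$.
\end{proof}

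\begin{lemma}\label{lem:two}
We have $h_1=h_2=r$. Moreover, there is a fixed $i\in\{0,r\}$ such that whp $i_F=i_G=i$ and $j_F=j_G=r-i$.
\end{lemma}

\begin{proof}
Put $\xi_F=\min\{2,([i_F]+[j_F])/[r]\}$, and define $\xi_G$ likewise. Let $\cL'_S$ consist of those $F\in\cL^1_S$ for which $(S,F)$ belongs to at least one good pair. Then $F\in\cL'_S$ whp. For $F\in\cL'_S$, Lemma~\ref{lem:local} gives $i_F,j_F\le r$ and $\deg F\le q[\mu][r](\xi_F+2q^{-s})$. Apply \eqref{eq:edges} to $\cL'_S\subseteq\cL^1_S$ with $h=h_1$, average over $S$, and use Lemma~\ref{lem:tight}. Together with the same argument for $\cG$, this yields
\begin{equation}\label{eq:xi}
\EE\,\xi_F\ge(1-o(1))\frac{[h_1]}{[r]}-o(1),\qquad
\EE\,\xi_G\ge(1-o(1))\frac{[h_2]}{[r]}-o(1).
\end{equation}

Nonnegative integers $i,j$ with $i+j\le r$ satisfy $[i]+[j]\le[r]$. Unless $\{i,j\}=\{0,r\}$, they even satisfy $[i]+[j]\le\frac23[r]$. This is clear for $r=1$, and for $r\ge2$ it follows from $[i]+[j]\le[r-1]+1$. Thus a good pair has $\xi_F+\xi_G\le2$, and it has $\xi_F+\xi_G\le5/3$ unless
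\begin{equation}\label{eq:ends}
\{i_F,j_G\}=\{i_G,j_F\}=\{0,r\}.
\end{equation}
In particular, $\EE(\xi_F+\xi_G)\le2+o(1)$. If $h_1\ne h_2$, then $[h_1]+[h_2]\ge[r+1]+[r-1]\ge\frac52[r]$, contrary to \eqref{eq:xi}. So $h_1=h_2=r$, and \eqref{eq:xi} shows that \eqref{eq:ends} holds whp.

Fix a value of $(T,G)$ for which \eqref{eq:ends} holds with conditional probability $1-o(1)$. By independence, $(i_F,j_F)$ is whp equal to a fixed pair $(i,j)\in\{0,r\}^2$. Then $(i_G,j_G)=(r-j,r-i)$ whp. By \eqref{eq:xi}, neither of these pairs is $(0,0)$. Hence $j=r-i$.
\end{proof}

\subsection{Finding the subspace $Z$}

We need an approximate form of Lemma~\ref{lem:core}. The last part of its proof is the standard argument with symmetry sets, which goes back to Freiman and to Fournier~\cite{Fournier}; see also \cite[Chapter~2]{TV}.

\begin{lemma}\label{lem:glue}
Let $(S,R)$ and $(T,R')$ be independent random pairs of subspaces of $V$. Assume that $S$ and $T$ are uniform in $\gbinom Vd$, that $S\le R$ and $T\le R'$, and that $\dim R=\dim R'=u$, where $b=n-u-d\ge s$. If $\dim(R+R')\le u+d$ whp, then there is a fixed $(u-d)$-space $Z$ such that $Z\le R\cap R'$ whp.
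\end{lemma}

\begin{proof}
We work with annihilators in $V^*$. Both $R^\perp$ and $R'^\perp$ have $q^{b+d}$ elements. For nonzero $w\in V^*$, put
\[
x(w)=\PP(w\in R^\perp\mid w\in S^\perp),\qquad y(w)=\PP(w\in R'^\perp\mid w\in T^\perp).
\]
Each conditioning event has probability $\pi=[n-d]/[n]=(1+o(1))q^{-d}$. With $\omega=q^{b+2d}$, we have
\[
\sum x=\sum y=\frac{q^{b+d}-1}{\pi}=(1+o(1))\omega,\qquad
\sum xy=\frac{\EE|R^\perp\cap R'^\perp|-1}{\pi^2}\ge(1-o(1))\omega.
\]
So the nonnegative function $z=x(1-y)+y(1-x)$ has sum $o(\omega)$. Let $\Gamma=\{w\ne0:x(w)\ge1/2\}$. Pointwise, $|y-\mathbf 1_\Gamma|\le2z$ and $|x-y|\le z$. Hence
\begin{equation}\label{eq:Gamma}
\sum|x-\mathbf 1_\Gamma|+\sum|y-\mathbf 1_\Gamma|=o(\omega),\qquad |\Gamma|=(1+o(1))\omega.
\end{equation}

By \eqref{eq:Gamma}, $\EE|R^\perp\setminus\Gamma|=o(q^{b+d})$. The proportion of linearly dependent pairs in $R^\perp$ is at most $(q+1)q^{-b-d}=o(1)$. So the expected number of linearly independent pairs $(w,w')$ in $R^\perp$ with $w,w',w+w'\in\Gamma$ is $(1-o(1))q^{2b+2d}$. A given independent pair lies in $S^\perp\supseteq R^\perp$ with probability at most $q^{-2d}$. Therefore at least $(1-o(1))\omega^2$ pairs $(w,w')\in\Gamma^2$ satisfy $w+w'\in\Gamma$. It follows that the set
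\[
\Delta=\{w\in V^*:|(\Gamma+w)\setminus\Gamma|\le|\Gamma|/10\}
\]
contains all but $o(\omega)$ elements of $\Gamma$. It also contains $0$ and is closed under scalar multiplication.

Put $\Sigma=\Delta+\Delta$. Each $w\in\Sigma$ satisfies $|\Gamma\cap(\Gamma+w)|\ge\frac45|\Gamma|$, while these intersection sizes sum to $|\Gamma|^2$ over $V^*$. Thus $|\Sigma|\le\frac54|\Gamma|<\frac32|\Delta|$. Writing $w\in\Sigma$ as $w_1-w_2$ with $w_1,w_2\in\Delta$, we get
\[
|\Delta\cap(\Delta+w)|=|(\Delta+w_2)\cap(\Delta+w_1)|\ge2|\Delta|-|\Sigma|>|\Delta|/2.
\]
So for any $w,w'\in\Sigma$ the sets $\Delta+w$ and $\Delta+w'$ meet, which gives $w-w'\in\Sigma$. Hence $\Sigma$ is a subspace. Its size is a power of $q$ between $(1-o(1))\omega$ and $(\frac54+o(1))\omega$, so $\dim\Sigma=b+2d$.

Finally, \eqref{eq:Gamma} and $|\Gamma\setminus\Sigma|=o(\omega)$ give $\EE|R^\perp\setminus\Sigma|=o(q^{b+d})$. If $R^\perp\not\le\Sigma$, then at least half of $R^\perp$ lies outside $\Sigma$. Thus $R^\perp\le\Sigma$ whp, and similarly $R'^\perp\le\Sigma$ whp. Take $Z=\Sigma^\perp$.
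\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $i$ be as in Lemma~\ref{lem:two}. If $i=0$, take $R=F^-$, $R'=G^-$ and $u=t+d$. If $i=r$, take $R=F^+$, $R'=G^+$ and $u=k+r$. When $R$ does not have dimension $u$, which happens with probability $o(1)$, replace it by a $u$-space through $S$ depending only on $S$. Treat $R'$ in the same way.

In both cases $u-d=t+2i$ and $n-u-d\ge s$. By Lemma~\ref{lem:local}, whp $R\cap R'\ge F\cap G$ in the first case and $R+R'\le F+G$ in the second. Either way, $\dim(R+R')\le u+d$ whp. Lemma~\ref{lem:glue} provides a $(t+2i)$-space $Z$ with $Z\le R\cap R'$ whp. When $i=r$, the spaces $F$ and $Z$ then lie in a common $(k+r)$-space, so they meet in dimension at least $t+r$. Thus in both cases $F$, and likewise $G$, belongs to $\cE=\cE_i(Z)$ whp.

Let $S^*$ be a uniform $d$-space disjoint from $Z$, and let $F^*$ be a uniform member of $\cE$ through $S^*$. By Remark~\ref{rem:sharp} and Lemmas~\ref{lem:tight} and~\ref{lem:two}, $d_{S^*}(\cE)\le M_r=(1+o(1))\delta^{(1)}$. Since $S\cap Z=0$ whp by \eqref{eq:meet},
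\begin{equation}\label{eq:dense}
\PP(F^*\in\cF)\ge\frac{\EE|\cL^1_{S^*}\cap\cE|}{M_r}=1-o(1).
\end{equation}
The space $F^*$ has the same distribution as $E\oplus B$, where $E$ is a uniform $(t+i)$-subspace of $Z$ and $B$ is an independent uniform $(a-i)$-space disjoint from $Z$. Indeed, for $i=0$ both are uniform in the star, and for $i=r$ we may take $B=S^*$.

Suppose that there is some $G_0\in\cG\setminus\cE$. Choose a $(t+i-1)$-space $G_1$ with $G_0\cap Z\le G_1\le Z$. The annihilators of $E$ and $G_1$ in $Z^*$ have dimensions $i$ and $i+1$. By \eqref{eq:meet}, they are disjoint with probability at least $1-2q^{-t}=1-o(1)$. In that event $\dim(E\cap G_0)\le t-1$, so $\dim(E+G_0)\ge k+i+1$.

Given such an $E$, fix a $(k+i+1)$-subspace of $E+G_0$. By \eqref{eq:meet}, a uniform $(a-i)$-space meets it with probability at most $2q^{-s}$, and is whp disjoint from $Z$. Hence $B$ is whp disjoint from this subspace, and so $\dim(F^*+G_0)>k+a$ whp. Together with \eqref{eq:dense}, this violates the intersection condition.

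Therefore $\cG\subseteq\cE$, and by symmetry $\cF\subseteq\cE$. This contradicts the choice of the counterexamples.
\end{proof}

We can now deduce Theorem~\ref{thm:small} for $r\ge1$. Suppose that $q^s\ge C$ and $\delta_d(\cF)\delta_d(\cG)\ge M_r^2$. By Lemma~\ref{lem:structure}, both families lie in some $\cE_i(Z)$ with $i\in\{0,r\}$. By Remark~\ref{rem:sharp},
\[
\delta_d(\cE_0(Z))=\gbinom{m+r}{r},\qquad \delta_d(\cE_r(Z))=\gbinom{k-d+r}{r},
\]
and $M_r$ is the larger of these two numbers. Hence $\delta_d(\cF)=\delta_d(\cG)=\delta_d(\cE_i(Z))=M_r$, which proves the bound. If $i=r$, this equality requires $k-d\ge m$, that is, $n\le2k-d$. If $i=0$, both families contain every member of the star that passes through a $d$-space disjoint from $Z$. Every member of the star contains such a $d$-space, so $\cF=\cG=\cE_0(Z)$. \qed

\end{document}
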